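# A (2+ε)-Approximation for Steiner Forest in Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G=(V,E,c)$ be a connected undirected graph with $n$ vertices, $m$ edges and nonnegative integer edge costs. Given pairs of vertices with $k$ distinct endpoints in total, the Steiner forest problem asks for a cheapest edge set that connects every pair. We prove the following results in the word RAM model.

- For every $0<\varepsilon\le 1/2$, a $(2+\varepsilon)$-approximation can be computed deterministically in $O(m\log(1/\varepsilon))$ time. For fixed $\varepsilon$ this is linear, regardless of the magnitude of the costs.
- A $2$-approximation can be computed deterministically in $O(m\log k)$ time.

Both results extend to other constrained forest problems, such as $T$-join and point-to-point connection, and to prize-collecting Steiner tree (with $n$ in place of $k$). To our knowledge, no linear-time algorithm with either ratio was known for Steiner forest in general graphs. The best previous bound for ratio $2$ was $O(m\log^2 n)$, due to Cole, Hariharan, Lewenstein and Porat (SODA 2001).

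## 1 Introduction

Let $G=(V,E,c)$ be a connected undirected graph with $n$ vertices, $m$ edges and nonnegative edge costs. In the *Steiner forest* problem we are given pairs of vertices, and we seek a cheapest edge set that contains a path between the two vertices of each pair. The vertices that occur in pairs are the *terminals*, and $k$ denotes their number. In the *prize-collecting Steiner tree* problem we are instead given a root $r$ and penalties $\pi(v)\ge0$. We then seek a tree $T$ containing $r$ that minimizes $c(T)+\pi(V\setminus V(T))$.

Agrawal, Klein and Ravi [AKR95] gave a 2-approximation for Steiner forest. Goemans and Williamson [GW95] extended their primal-dual method, known as *moat growing*, to a large class of *constrained forest problems* and to prize-collecting Steiner tree. It has since become a standard subroutine in network design. For Steiner forest the ratio 2 was beaten only recently [AGH+25, GTr25], by polynomial-time algorithms that begin with moat growing and then do substantially more work.

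This paper concerns the time needed to reach ratio 2, or to come arbitrarily close to it. When all terminals must be joined in one tree, linear time follows from Mehlhorn's algorithm [Meh88] together with linear-time shortest paths [Tho99] and minimum spanning trees [FW94]. Steiner forest is harder to handle because a component may stop growing and resume later, many times over. We first review the known running times and then state our results.

**Exact moat growing.** The original implementation [GW95] takes $O(n^2\log n)$ time. It was improved by Klein [Kle94], by Gabow, Goemans and Williamson [GGW98], and by Gabow and Pettie [GP02], but these bounds remain polynomially larger than $m$ on sparse graphs. Eisenstat, Klein and Mathieu [EKM12] obtained $O(n\log n)$ time for graphs that exclude a fixed minor.

**Approximate moat growing.** Cole, Hariharan, Lewenstein and Porat [CHLP01] reached $O(m\log^2 n)$ time in general graphs by *dynamic edge splitting*. They lose only an inverse polynomial in the ratio, which the bound $2-2/k$ of [AKR95] absorbs. Hegde, Indyk and Schmidt [HIS14] adapted this method to prize-collecting Steiner tree. Ratio $2+\varepsilon$ has been studied in distributed and parallel models [LP14, CML24], and the algorithm of [CML24] does $\tilde O(m/\varepsilon^3)$ work. Table 1 collects these bounds.

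| Ratio | Time | Restriction | Reference |
|---|---|---|---|
| $2$ | $O(n^2\log n)$ | | [GW95] |
| $2$ | $O(n\sqrt m\log n)$ | | [Kle94] |
| $2$ | $O(n^2+n\sqrt{m\log\log n})$ | | [GGW98] |
| $2$ | $O(n\sqrt m)$ | | [GP02] |
| $2$ | $O(n\log n)$ | minor-free graphs | [EKM12] |
| $2$ | $O(m\log^2 n)$ | | [CHLP01] |
| $2$ | $O(dm\log n)$ | prize-collecting tree, $d$-bit inputs | [HIS14] |
| $2+\varepsilon$ | $\tilde O(m/\varepsilon^3)$ | | [CML24] |
| $2+\varepsilon$ | $O(m\log(1/\varepsilon))$ | word RAM | **Theorem 1.1** |
| $2$ | $O(m\log k)$ | word RAM | **Theorem 1.2** |

*Table 1: Running times of moat-growing algorithms. The last two rows are new.*

All the earlier bounds exceed the input size on sparse graphs. For weighted matching, by comparison, an arbitrarily small loss in the ratio is enough to obtain linear time [DP14].

**Question 1.** *Can Steiner forest be approximated within $2+\varepsilon$ in linear time?*

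Our main result shows that it can. It also covers the constrained forest problems given by *compact* proper functions, defined in Section 2.

**Theorem 1.1.** *For every $0<\varepsilon\le1/2$, a $(2+\varepsilon)$-approximation can be computed deterministically in $O(m\log(1/\varepsilon))$ time on the word RAM for each of the following problems:*

- *Steiner forest;*
- *every constrained forest problem with a compact proper function;*
- *prize-collecting Steiner tree.*

**Ratio exactly 2.** Edge splitting pays one logarithmic factor for precision and a second one for priority queues.

**Question 2.** *Can ratio 2 be achieved in $o(m\log^2n)$ time?*

Since our dependence on $1/\varepsilon$ is logarithmic, the same algorithm settles this question too.

**Theorem 1.2.** *A 2-approximation can be computed deterministically on the word RAM in $O(m\log k)$ time for the first two problems of Theorem 1.1, and in $O(m\log n)$ time for the third.*

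We do not know whether ratio exactly 2 can be reached in linear time.

### 1.1 Technical Highlights

In moat growing, each unsatisfied component is *awake* and pays at unit rate toward all edges that leave it. A fully paid edge is bought, which merges two components. A satisfied component falls *asleep*, and it wakes up when an awake component reaches it.

Edge splitting [CHLP01] divides the unpaid part of an edge between its two endpoints. It looks at the edge again only when one endpoint has paid its share. For ratio $2+\varepsilon$ it suffices to do this $O(\log(1/\varepsilon))$ times per edge. Three obstacles to linear time remain.

1. Each look at an edge costs a priority queue operation. The queues of different components run on different clocks, and they have to be melded.
2. A component may be woken for a very short time, again and again, without making progress on its edges.
3. We must find the component that contains a given vertex. General union-find costs an inverse-Ackermann factor, even in the cell-probe model [FS89].

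As in [LP14], we let components fall asleep only at geometrically spaced *checkpoints*. We update the partition into components only at these times as well.

To handle the first obstacle, we replace priority queues by alarms that are accurate to within a factor of two. This combines the halving rule of [CHLP01], which also appears in distributed counting [CMY11], with timing wheels [VL87]. Alarms are stored in *groups*, each with its own clock. Small groups are merged explicitly. A group that reaches size $\mathrm{poly}(1/\varepsilon)$ is *sealed* and never merged again. There are so few sealed groups that we can afford to update each of them at every checkpoint of its life.

For the second obstacle, we allow the algorithm to buy some edges that have not been paid for. Suppose that an edge touches an awake component at a checkpoint, and that its cost is at most about $\varepsilon^2$ times the current time. Such an edge becomes *overdue*, and it is bought at the next opportunity. We show that the overdue edges in the output cost only $O(\varepsilon)\cdot\mathrm{OPT}$. This rule limits the work on each cheap edge, however often its component is woken.

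For the third obstacle, we use a technique of Le and Solomon [LS22]. They take the minimum spanning tree as the union tree of the Gabow–Tarjan structure [GT85], and they use the cycle property to show that every relevant cluster touches a light tree edge. Their clusters are chosen to be subtrees of this tree. Ours are dictated by moat growing and may be far from subtrees. We therefore apply the structure to the *pieces* into which the bought tree edges divide each component. By the cycle property, a piece is either a whole component or touches a tree edge that we are already tracking, and this edge identifies the component.

Section 3 describes the relaxed process and bounds its approximation ratio. Section 4 implements it.

## 2 Preliminaries

We assume that $G$ is simple and $n\ge2$. For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one endpoint in $S$. Logarithms are to base 2.

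We use a word RAM with standard arithmetic and words of at least $\log n$ bits. Each cost and penalty is a nonnegative integer that fits in a word. The highest and lowest set bits of an $O(\log n)$-bit number can be found in constant time by table lookup. We rely on two classical results.

**Theorem 2.1** (Fredman and Willard [FW94]). *A minimum spanning forest of a graph with word-size integer weights can be computed deterministically in $O(m+n)$ time.*

**Theorem 2.2** (Gabow and Tarjan [GT85]). *Let $M$ be a rooted tree on $n$ vertices, given in advance, and start with the partition into singletons. For an edge $e$ of $M$, let $\mathrm{Link}(e)$ unite the sets that contain its endpoints. Let $\mathrm{Find}(v)$ return the topmost vertex of the set containing $v$. Any online sequence of $q$ such operations takes $O(n+q)$ time.*

Throughout, $M$ is a minimum spanning tree of $G$. It has the *cycle property*: for every $e\in E$, each edge on the path of $M$ between the endpoints of $e$ costs at most $c(e)$.

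**Constrained forests.** A function $f:2^V\to\{0,1\}$ is *proper* if $f(V)=0$, $f(S)=f(V\setminus S)$ for all $S$, and $f(A\cup B)=0$ whenever $A,B$ are disjoint and $f(A)=f(B)=0$. It follows that $f(A\setminus B)=0$ whenever $B\subseteq A$ and $f(A)=f(B)=0$. An edge set is *feasible* if it meets $\delta(S)$ for every $S$ with $f(S)=1$, and the problem is to find a cheapest feasible set. The terminals are the $k$ vertices with $f(\{v\})=1$.

We call $f$ *compact* if each set has a summary of $O(1)$ words with the following properties. Summaries of singletons are given. In constant time one can compute $f(S)$ from the summary of $S$, and the summary of a disjoint union from the summaries of its two parts. For $T$-join, the summary is the parity of $|S\cap T|$. For point-to-point connection, it is the number of sources in $S$ minus the number of targets in $S$.

For Steiner forest, $f(S)=1$ if and only if $S$ separates a pair. This function is proper, and we will evaluate it without summaries. While reading the pairs we keep only a spanning forest of the graph that they form, so we may assume that there are fewer than $n$ pairs. From now on, "constrained forest problem" means either Steiner forest or a problem with a compact proper function.

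The next lemma is the pruning step of [GW95].

**Lemma 2.3.** *Let $F$ be a forest on $V$ such that $f$ vanishes on the vertex set of each of its trees. Let $F'$ consist of the edges whose removal splits their tree into two parts with $f=1$. Then $F'$ is feasible and can be computed in $O(n)$ time. Moreover, if $S$ spans a subtree of $F$ and $f(S)=0$, then $|\delta(S)\cap F'|\ne1$.*

*Proof.* Let $S$ span a subtree of a tree $T$ of $F$. Let $C_1,\dots,C_q$ be the components of $T-S$, attached to $S$ by the edges $e_1,\dots,e_q$. Then $e_i\in F'$ if and only if $f(C_i)=1$.

If no $e_i$ lies in $F'$, then $f(S)=0$. Hence $f$ vanishes on the components of $F'$ and on all their unions, so $F'$ is feasible. If $f(S)=0$ and only $e_1$ lies in $F'$, then $C_1$ is obtained from $V(T)$ by removing disjoint sets with $f=0$. This gives $f(C_1)=0$, a contradiction.

To compute $F'$, root the trees and combine summaries bottom-up. For Steiner forest, number the vertices in preorder, so that each rooted subtree is an interval. A subtree separates a pair exactly when the smallest or the largest number of a partner of one of its vertices lies outside this interval. These numbers can also be computed bottom-up. ∎

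**Normalizing the costs.** Fix an integer $K$ with $32\le K\le32n$, and put $U=5n^2K^3=n^{O(1)}$.

**Lemma 2.4.** *In $O(m)$ time we can either solve the instance optimally or replace all costs and penalties by multiples of $K^2$ in $[K^2,U]$. In the latter case $M$ remains a minimum spanning tree, and for every $\rho\le3$, a $\rho$-approximation for the new instance is a $\rho(1+1/K)$-approximation for the original one.*

*Proof.* We first compute a number $b\le\mathrm{OPT}$ and a solution of value at most $nb$.

For a constrained forest problem, apply Lemma 2.3 to $M$, and let $b$ be the largest cost in the result (zero if it is empty). An edge of $M$ is a cheapest edge across the cut that it defines. Every feasible solution crosses the cuts defined by the retained edges, so $b\le\mathrm{OPT}$.

For the prize-collecting problem, let $\beta(v)$ be the largest cost on the path of $M$ from $v$ to $r$, and put $b=\max_{v\ne r}\min\{\pi(v),\beta(v)\}$. Every path from $v$ to $r$ has an edge of cost at least $\beta(v)$, so $b\le\mathrm{OPT}$. The component of $r$ in $\{e\in M:c(e)\le b\}$ omits only vertices of penalty at most $b$. It therefore has value at most $nb$.

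If $b=0$, we are done. Otherwise replace each cost or penalty $x$ by
$$\hat x=K^2\left(1+\left\lfloor nK\min\{x,4nb\}/b\right\rfloor\right).$$
This map is monotone, so $M$ remains minimum. With $\mu=b/(nK^3)$ we have
$$\min\{x,4nb\}\le\mu\hat x\le x+b/(nK).$$
Some optimal solution consists of at most $n$ costs and penalties. Hence $\mu$ times the new optimum is at most $(1+1/K)\mathrm{OPT}$.

It follows that $\mu$ times the value of a $\rho$-approximation is at most $\rho(1+1/K)\mathrm{OPT}<4nb$. Such a solution contains no term $x\ge4nb$, so its original value obeys the same bound. ∎

## 3 A Relaxed Moat-Growing Process

Both main theorems follow from the next statement, in which $k=n$ for the prize-collecting problem.

**Theorem 3.1.** *For each problem in Theorem 1.1 and each integer $32\le K\le32n$, a $(2-1/k+25/K)$-approximation can be computed deterministically in $O(m\log K)$ time.*

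Taking $K=32k$ gives Theorem 1.2, and taking $K=32\min\{k,\lceil1/\varepsilon\rceil\}$ gives Theorem 1.1. (If there are no terminals, the empty set is optimal.) In what follows, the instance has been normalized by Lemma 2.4, and $\mathrm{OPT}$ refers to the normalized instance.

**Checkpoints and phases.** Time is a nonnegative integer, and *step* $t$ is the passage from time $t$ to time $t+1$. The *checkpoints* are
$$t_0=0,\qquad t_1=K,\qquad t_{p+1}=t_p+\lfloor t_p/K\rfloor\quad(p\ge1).$$
*Phase* $p$ consists of the $\ell_p=t_{p+1}-t_p$ steps $t$ with $t_p\le t<t_{p+1}$. We have
$$\frac{t_p}{2K}\le\ell_p\le\frac{t_p}{K}\quad(p\ge1),\qquad t_{p+1}\le3K\ell_p\quad(p\ge0).\tag{1}$$

**The process.** The process maintains a set of *bought* edges, initially empty. A *component* is the vertex set of a connected component of the bought edges. Each component is awake or asleep, and its vertices share its status. Initially all singletons are awake. Let $d(v)$ be the number of steps so far during which $v$ was awake.

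At time $t$, the awake components are first tested if $t$ is a checkpoint. Then some edges may be bought, and then step $t$ takes place. The process ends when no component is awake. A *run* is any execution with the following properties.

- **(P1)** A component falls asleep exactly when it fails the test at a checkpoint.
- **(P2)** An edge is bought only at a time $t\ge t_1$, and only if it has an awake endpoint. The resulting component is awake.
- **(P3)** If $e=uv$ is unbought during a step, then $d(u)+d(v)\le c(e)$ at the end of that step.
- **(P4)** When $e=uv$ is bought, it is paid or overdue. It is *paid* if $d(u)+d(v)\ge(1-5/K)c(e)$. It is *overdue* if there is a checkpoint $t_p$, with $p\ge1$ and no later than the purchase, such that $c(e)\le t_p/K^2$ and an endpoint of $e$ was awake during step $t_p-1$.

Let $F$ be the forest of bought edges that joined two distinct components at the time of their purchase.

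**The tests.** For a constrained forest problem, a component $X$ passes the test if $f(X)=1$.

For the prize-collecting problem, each component that avoids $r$ has a *budget*. The initial budget of $\{v\}$ is $\pi(v)$, and budgets add up when components merge. At checkpoint $t_p$ with $p\ge1$, each awake component that avoids $r$ first pays $\ell_{p-1}$ from its budget. A component passes the test at $t_p$ if it avoids $r$ and its budget is at least $\ell_p$. A component that fails forfeits its remaining budget. Budgets stay nonnegative, since a component that pays at $t_p$ contains one that passed at $t_{p-1}$.

The following lemma is proved in Section 4. In the rest of this section we derive Theorem 3.1 from it.

**Lemma 3.2.** *For each of the tests above, the forest $F$ of some run can be computed deterministically in $O(m\log K)$ time.*

### 3.1 Properties of a run

The sets that are components at some time form a laminar family, and each spans a subtree of $F$. A sleeping component has not changed since it failed a test. By (P2), the number of awake components never increases, and each of them contains a vertex that has been awake since time 0.

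**Observation 3.3.** *Every run ends by time $2nU$, after $O(K\log n)$ phases.*

*Proof.* Suppose that $v$ is awake during all steps before a checkpoint $t_p>nU$. By (P3) and induction on $i$, each vertex within $i\le n-1$ hops of $v$ lies in the component of $v$ by time $iU$. That component is thus $V$, which fails the test at $t_p$. The bounds now follow from (1). ∎

Let $a(t)$ be the number of awake components during step $t$, and let $a_p$ be the number that pass the test at $t_p$. Thus $a(t)\le a_p\le k$ throughout phase $p$. Put
$$Z=\sum_{p\ge0}\ell_pa_p=\sum_{p\ge0}t_{p+1}(a_p-a_{p+1}),\qquad Y=\sum_{p\ge0}\ell_pa_{p+1}=\sum_{p\ge0}t_p(a_p-a_{p+1}),\tag{2}$$
where the second expressions come from summation by parts. Nothing is bought in phase 0, and all penalties are at least $K^2\ge\ell_0+\ell_1$. Hence $a_0=a_1$, and (1) and (2) give
$$\sum_ta(t)\le Z\le(1+1/K)Y.\tag{3}$$

We will bound the cost of the output in terms of $Z$, and show that $Y\le\mathrm{OPT}$. The next lemma accounts for the overdue edges.

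**Lemma 3.4.** *Let $F'\subseteq F$, and let $D(t)$ be the sum of $|\delta(S)\cap F'|$ over the components $S$ that are awake during step $t$. If $D(t)\le2a(t)$ for all $t$, then*
$$c(F')\le\sum_tD(t)+18Z/K.$$

*Proof.* The endpoints of an edge $uv\in F'$ lie in distinct components until it is bought. Its contribution to $\sum_tD(t)$ therefore equals the value of $d(u)+d(v)$ at its purchase. Since $(1-5/K)^{-1}\le1+6/K$, the paid edges of $F'$ cost at most
$$(1+6/K)\sum_tD(t)\le\sum_tD(t)+12Z/K.$$

An edge of $F'$ that is overdue because of checkpoint $t_p$ contributes to $D(t_p-1)$, and $D(t_p-1)\le2a_{p-1}$. By (1), the overdue edges of $F'$ cost at most
$$\sum_{p\ge1}2a_{p-1}\frac{t_p}{K^2}\le\frac6K\sum_{p\ge1}a_{p-1}\ell_{p-1}=\frac{6Z}K.\qquad∎$$

The next two subsections follow the primal-dual analysis of [GW95], adjusted for checkpoints.

### 3.2 Constrained forests

At the end of a run all components have $f=0$. We output the forest $F'$ that Lemma 2.3 produces from $F$.

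**Lemma 3.5.** *We have $Y\le\mathrm{OPT}$ and $c(F')\le(2-1/k+18/K)Z$.*

*Proof.* For a set $S$ with $f(S)=1$, let $y_S$ be the number of steps during which $S$ is a component. Such a component is awake, so (P3) gives
$$\sum_{S:\,e\in\delta(S)}y_S\le c(e)\qquad\text{for all }e\in E.\tag{4}$$
Every feasible solution crosses each of these sets, whence $\sum_Sy_S\le\mathrm{OPT}$.

Fix a step of phase $p$. Each of the $a_{p+1}$ components that pass at $t_{p+1}$ is a disjoint union of components of this step, at least one of which has $f=1$. Thus $\sum_Sy_S\ge Y$.

Now fix a step $t$, contract its components in $F'$, and discard isolated nodes. The result is a forest in which, by Lemma 2.3, every sleeping node has degree at least two. The degrees in a nonempty forest with $N$ nodes sum to at most $2N-2$. Hence
$$D(t)\le\max\{2a(t)-2,\,0\}\le(2-1/k)a(t).$$
Lemma 3.4 and (3) complete the proof. ∎

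### 3.3 Prize-collecting Steiner tree

We output the subtree of $F$ that contains $r$ and has the smallest objective value. As in [JMP00], it is found bottom-up in $O(n)$ time: for each child we either pay for its edge and its best subtree, or pay the penalties of all its descendants, itself included.

**Lemma 3.6.** *We have $Y\le\mathrm{OPT}$, and some subtree $T$ of $F$ containing $r$ satisfies*
$$c(T)+\pi(V\setminus V(T))\le(2-1/n+19/K)Z.$$

*Proof.* We turn the budget payments into dual variables. For each component $X$ that pays at $t_{p+1}$, fix a component $X_0\subseteq X$ that passed the test at $t_p$. In each step of phase $p$, add 1 to $y_S$, where $S$ is the component that contains $X_0$. This set $S$ is awake and avoids $r$, and distinct choices of $X$ give distinct sets $S$. So (4) holds by (P3). Every component that passes at $t_{p+1}$ has just paid, so $\sum_Sy_S\ge Y$.

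Write $y[X]=\sum_{S\subseteq X}y_S$. If $X$ avoids $r$ and is a component when the tests at $t_p$ take place, then
$$\pi(X)=(\text{budget of }X)+(\text{amount forfeited inside }X)+(\text{part of }y[X]\text{ from phases before }p).\tag{5}$$

*The lower bound.* Suppose that $y_S>0$, and let $p$ be the last phase in which $y_S$ grows. Then $y[S]$ grows by at most $\ell_p$ in phase $p$, and it does not grow afterwards. The set $S$ is a union of components of checkpoint $t_p$, one of which had budget at least $\ell_p$. Summing (5) over these components gives $y[S]\le\pi(S)$.

Let $T^*$ be an optimal tree. A set $S$ with $y_S>0$ that meets $T^*$ is crossed by $T^*$, because $r\notin S$. By (4), such sets contribute at most $c(T^*)$ to $\sum_Sy_S$. Among the other sets with $y_S>0$, the maximal ones are pairwise disjoint. Hence these sets contribute at most $\pi(V\setminus V(T^*))$, and $Y\le\mathrm{OPT}$.

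*The upper bound.* Call a set *dead* if it avoids $r$ and fell asleep at some checkpoint. Let $T$ initially be the tree of $F$ that contains $r$. While exactly one edge of $T$ leaves some dead set, delete the vertices of that set from $T$. The result is a tree containing $r$. The other trees of $F$ span dead sets, so by laminarity $V\setminus V(T)$ is a disjoint union of dead sets.

At most $a_{p-1}-a_p$ components fall asleep at $t_p$, for $p\ge1$. Each of them that avoids $r$ forfeits less than $\ell_p\le t_p/K$, and nothing is forfeited at $t_0$. By (2), the total forfeited by dead sets is at most $Z/K$. Let $a_{\rm out}(t)$ be the number of awake components in step $t$ that are disjoint from $T$. A dead set $X$ receives no further contribution to $y[X]$ after it falls asleep, so (5) gives
$$\pi(V\setminus V(T))\le\sum_ta_{\rm out}(t)+Z/K.$$

Define $D(t)$ for the edge set of $T$. Contracting the components of step $t$ in $T$ gives a tree. In this tree, every sleeping node other than the one containing $r$ has degree at least two. Therefore
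$$D(t)\le\max\{2(a(t)-a_{\rm out}(t))-1,\,0\},$$
and so $D(t)+a_{\rm out}(t)\le(2-1/n)a(t)$. Lemma 3.4 and (3) complete the proof. ∎

### 3.4 Proof of Theorem 3.1

Normalize the instance, compute $F$ by Lemma 3.2, and prune it. This takes $O(m\log K)$ time. By Lemmas 3.5 and 3.6 and by (3), the ratio on the normalized instance is at most $(2-1/k+19/K)(1+1/K)<3$. By Lemma 2.4, the ratio on the original instance is at most
$$(2-1/k+19/K)(1+1/K)^2\le2-1/k+25/K,$$
where we used $K\ge32$. ∎

## 4 Implementing the Process in $O(m\log K)$ Time

In this section we prove Lemma 3.2. A *cluster* is a component as of the most recent checkpoint. During a phase the clusters stay fixed. When we buy an edge, we merely record its two clusters and wake the sleeping one, if there is one. A sleeping cluster is thus a component, and an awake component is a union of awake clusters.

**Releasing edges.** An edge $e$ is *released* at the first checkpoint $t_p$ with $c(e)\le Kt_p$. We denote this time by $\tau(e)$. Since $c(e)\ge K^2$ and $t_p\le2t_{p-1}$ for $p\ge2$, we have $\tau(e)\le2c(e)/K$. From its release until its purchase, an edge is *live*. A live edge becomes *old* at the first checkpoint $t_p$ with $c(e)\le t_p/K^2$. We radix sort the edges once, so both kinds of event are found by scanning the sorted list.

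A live edge $e=uv$ has two *halves*, one at each endpoint. The *payment* of a half is the number of steps since $\tau(e)$ during which its endpoint was awake. The *slack* $s(e)$ is $c(e)-2\tau(e)$ minus the two payments. It never increases, it is positive at the release, and
$$s(e)\le c(e)-d(u)-d(v)\le s(e)+4c(e)/K.\tag{6}$$

**Representing halves by groups.** Each half of a live edge points to a *group*, and each group points to the cluster that contains the endpoints of its halves. A cluster keeps a list of its groups, which are of three kinds.

- Each cluster has one *open* group. Its *weight* is the number of halves ever released into it or into the open groups merged into it.
- When the weight of an open group reaches $K^2$, the group is *sealed*, and the cluster gets a new open group of weight zero. A sealed group receives no further halves.
- Each half of an old edge is alone in a *private* group.

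Sealed and private groups are discarded as soon as they are empty. A group is awake when its cluster is awake.

The *clock* of a group counts the steps during which the group has been awake. We store the time of its creation or last change of status, and the value of the clock at that time. Each half stores the difference between its group's clock and its own payment. We can therefore read a slack, or move a half to another group, in constant time.

**Alarms.** Each half is either *pending* or holds an *alarm*. An alarm of *level* $j$ has a deadline equal to $2^j$ plus the value of the group's clock when the alarm was set. A group has a list of its pending halves and, for each level, a first-in-first-out queue of alarms. Each queue is automatically sorted by deadline. To *poll* a queue, we remove alarms from its front as long as their deadlines have been reached. These alarms *fire*, and their halves become pending. A half that is moved to another group loses its alarm and becomes pending.

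For each of the $O(\log n)$ levels $j$, a global list $Q_j$ holds the nonempty level-$j$ queues of the awake groups. A bit mask records which lists $Q_j$ are nonempty. Another global list $W$ holds the awake groups that have a pending half. All lists and queues are doubly linked, and $Q_j$ and $W$ are updated whenever a queue or a pending list becomes empty or nonempty.

We use three operations. Some edges will be *marked* by the checkpoint procedure below.

- **Sleep$(X)$.** For each group of $X$, stop its clock and remove its entries from the global lists.
- **Wake$(X)$.** For each group of $X$, restart its clock, poll all its queues, and restore its entries in the global lists.
- **Check$(e)$.** Cancel the alarms and the pending status of both halves of $e$. If $e$ is marked or $s(e)\le c(e)/K$, buy $e$: record its two clusters, delete its halves from their groups, and wake either cluster if it is asleep. Otherwise give each half an alarm of level $j=\lfloor\log(s(e)/4)\rfloor$.

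Every alarm of $e$ thus satisfies
$$\frac{c(e)}{8K}<\frac s8<2^j\le\frac s4\le\frac{c(e)}4,\tag{7}$$
where $s$ is the slack at the check that set it.

**Processing a time $t$.** At time 0 we create and test the singleton clusters. At a later time $t$ we do the following.

- **(T1)** If $t$ is a checkpoint, run the checkpoint procedure.
- **(T2)** For every $j$ such that $2^j$ divides $t$, poll all queues in $Q_j$.
- **(T3)** While $W$ is nonempty, take a pending half of an awake group and check its edge.

We then jump to the next checkpoint or the next multiple of $2^{j^*}$, whichever comes first, where $j^*$ is the least level with $Q_{j^*}\ne\emptyset$. If all lists $Q_j$ are empty, we jump to the next checkpoint. Nothing would happen at the times that we skip. The bit mask gives $j^*$, and each nonempty list needed in (T2), in constant time.

**Processing a checkpoint.** The checkpoint procedure has five parts.

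- **(C1) Merge.** Compute the connected components of the graph formed by the pairs of clusters recorded in the last phase. Replace each such component having at least two clusters by a new awake cluster, and redirect all their groups to it. Among their open groups choose one of largest weight, move the halves of the others into it, and add up the weights. Seal it if required.
- **(C2) Link.** Link each edge of $M$ that was bought in the last phase, as described in Section 4.1.
- **(C3) Age.** Move the halves of each edge that now becomes old into new private groups.
- **(C4) Test.** Put to sleep the awake clusters that fail the test, as described in Section 4.2.
- **(C5) Release.** For each edge that is now released, locate the clusters of its endpoints. Insert its halves, pending, into their open groups, sealing these if required.

A group is *visited* when it is created and whenever its cluster is merged, woken or put to sleep. We add one last rule: **when (C1) or (C4) visits a private group, its edge is marked and its half becomes pending.**

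**Observation 4.1.** *The queues of a group fit in an array of length $L=O(\log K)$, with level $j$ at position $j\bmod L$.*

*Proof.* A private group has at most one alarm. After (C3) at checkpoint $t_p$, and throughout phase $p$, every edge with a half in an open or sealed group satisfies $t_p/K^2<c(e)\le Kt_p$. By (7), its alarms satisfy $t_p/(8K^3)<2^j\le Kt_p/4$. This range contains $O(\log K)$ consecutive levels. No alarm is set during the checkpoint procedure. ∎

A visit therefore takes $O(\log K)$ time, plus constant time for each half that it moves and each alarm that it fires.

### 4.1 Locating the cluster of a vertex

We use Theorem 2.2 with the union tree $M$, and we call the sets of that structure *pieces*. Only bought edges are linked, so after (C1) each piece lies in a single cluster. For a piece $P$ we store:

- a list of the halves, at vertices of $P$, of the released edges of $M$ that have not been linked;
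- a pointer $\mathrm{home}(P)$ to the cluster that contained $P$ when $P$ was formed.

Releasing an edge of $M$ adds its halves to the appropriate lists. Linking it deletes these halves from the lists, concatenates the two lists, and sets the home pointer of the new piece. The required cluster is known from the record of the purchase and from (C1). Each update takes constant amortized time.

**Lemma 4.2.** *During (C4) and (C5), the cluster of any vertex $v$ can be found in constant amortized time.*

*Proof.* Find the piece $P$ of $v$, and let $X\supseteq P$ be the cluster that we seek. After (C2), every bought edge of $M$ has been linked. So any half in the list of $P$ belongs to a live edge, and its group points to $X$.

Suppose that the list is empty. We claim that $P=X$. Otherwise, since $X$ is connected by bought edges, some bought edge $e$ has exactly one endpoint in $P$. The path of $M$ between the endpoints of $e$ contains an edge $e'\in\delta(P)$. By the cycle property $c(e')\le c(e)$, so $e'$ was released no later than $e$. It has not been linked, because it leaves $P$. One of its halves is thus in the list of $P$, a contradiction.

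Clusters only grow, so $P\subseteq\mathrm{home}(P)\subseteq X=P$. A cluster is replaced only by a strictly larger one, and hence $\mathrm{home}(P)$ still points to $X$. ∎

### 4.2 Performing the tests

At most $2n-1$ clusters are ever created. We cannot afford to test every awake cluster at every checkpoint, but we do not need to.

**Lemma 4.3.** *The clusters that fail their tests can be identified in $O(n\log K+K\log n)$ total time.*

*Proof.* In a constrained forest problem, an awake cluster that was not created at the current checkpoint passed the previous test, and so it passes again. For a compact function, we test a new cluster by combining the summaries of its parts.

For Steiner forest, each singleton starts with a list of its partners. For a new cluster $X$ we concatenate the lists of its parts. We then delete the first entry as long as Lemma 4.2 locates it in $X$. Deleted entries belong to pairs that are already connected, so $f(X)=1$ exactly when the list remains nonempty. All these tests use $O(n)$ location queries.

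For the prize-collecting problem, suppose that a cluster passes at $t_p$ with budget $\beta$. As long as it is not merged, its budget after paying at $t_q$ is $\beta-(t_q-t_p)$. This formula lets us compute the budget of a new cluster from those of its parts. It also shows that the cluster first fails at the last checkpoint $t_q\le t_p+\beta$. We put the cluster on a list for that checkpoint, and ignore the entry if the cluster is merged first.

To find $t_q$, we precompute the $O(K\log n)$ checkpoints up to $3nU$ and index them by their highest bits. By (1), only $O(K)$ checkpoints share a highest bit. A binary search thus finds $t_q$ in $O(\log K)$ time. ∎

### 4.3 Correctness

**Lemma 4.4.** *The algorithm carries out a run.*

*Proof.* After (C1) the clusters are exactly the components, so (C4) gives (P1). An edge is checked only after its release and only through a half in an awake group. This gives (P2).

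For (P4), an edge bought with $s(e)\le c(e)/K$ is paid, by (6). An edge marked at $t_p$ is old, so $c(e)\le t_p/K^2$. Its private group was visited by (C1) or (C4), which handle only clusters that were awake during step $t_p-1$. A marked edge is therefore overdue.

It remains to prove (P3). An edge that is unreleased during phase $p$ has cost at least $2t_{p+1}$, which suffices. For a live edge $e$ it is enough, by (6), to show that $s(e)\ge0$ at the end of every step.

Because of (T3), a pending half makes no payment. The slack therefore stays positive until the first check. Now consider a check that finds slack $s$ and sets alarms of level $j$. We claim that each half pays at most $2^{j+1}\le s/2$ before the next check.

Let $t$ be a step between these checks during which a half $h$ pays. Then $h$ is not pending, so it has not moved and still holds its alarm. Let $t'\le t$ be the latest of the following times: the check, the last wake-up of the group of $h$, and the last multiple of $2^j$. At time $t'$ the alarm was either set or survived a poll. So between the check and time $t'$, the half paid less than $2^j$. It pays at most $t+1-t'\le2^j$ more by the end of step $t$. This proves the claim, and with it (P3). ∎

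### 4.4 Running time

**Lemma 4.5.** *There are $O(m)$ visits in total, and each half is moved $O(\log K)$ times.*

*Proof.* A cluster that is woken is merged at the next checkpoint. Hence each cluster is put to sleep, woken and merged at most once each. We treat the three kinds of group in turn.

*Open groups.* Apart from their creation, these receive $O(n)$ visits. One open group is created per vertex and one per sealing. Each of the $2m$ halves contributes to the weight of at most one sealed group, so there are at most $2m/K^2$ sealings.

*Sealed groups.* A group sealed at $t_p$ holds only halves of edges with $c(e)\le Kt_p$. All these edges are bought or old once the first checkpoint $t_q\ge K^3t_p$ has been processed. By (1), the group survives for $O(K\log K)$ phases, and it is visited $O(1)$ times in each. The total is $O((m/K^2)\cdot K\log K)=O(m)$.

*Private groups.* Such a group is woken at most once before its first visit by (C1) or (C4). It is visited at most twice in that way at that checkpoint. Its edge is then marked and its half is pending. If its cluster remains awake, the edge is bought immediately, in (T3). Otherwise the next visit is a wake-up, and the edge is bought at that time. Each of the at most $2m$ private groups is thus visited $O(1)$ times.

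Finally, when (C1) moves a half, the weight of its group at least doubles. This happens $O(\log K)$ times before the group is sealed. The only other move is the one in (C3). ∎

**Lemma 4.6.** *There are $O(m\log K)$ checks and $O(m\log K)$ polls in total.*

*Proof.* Each check is caused by a pending half. A half becomes pending when it is released, when it is moved, when its edge is marked, or when its alarm fires. By Lemma 4.5, the first three events occur $O(\log K)$ times per edge.

If an alarm of $e$ fires between two consecutive checks, then by (7) the slack falls by a factor of at least $8/7$ between them. The slack starts below $c(e)$, and a check that finds it at most $c(e)/K$ buys the edge. So this also happens $O(\log K)$ times per edge. We conclude that there are $O(m\log K)$ checks, and as many alarms.

The polls made by wake-ups number $O(mL)$, by Lemma 4.5. Consider a poll of a level-$j$ queue in (T2) at time $t$, and let $\alpha$ be the first alarm in that queue. There are three cases.

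1. The alarm $\alpha$ fires. We charge the poll to $\alpha$.
2. The alarm $\alpha$ was set after time $t-2^j$. Then $t$ is the first multiple of $2^j$ after it was set, and we charge the poll to $\alpha$.
3. The alarm $\alpha$ was set by time $t-2^j$ and does not fire. Then its group slept during one of the last $2^j$ steps, so it was woken at a time in $(t-2^j,t)$. We charge the poll to the pair consisting of that visit and this queue, which was nonempty at the visit. The pair determines $t$.

Each alarm is charged at most twice, and each visit at most $L$ times. ∎

We can now finish the analysis.

*Proof of Lemma 3.2.* By Lemma 4.4 the algorithm carries out a run. By Observation 3.3 it processes $O(K\log n)$ checkpoints, and at every other time that it processes there is at least one poll.

By Observation 4.1 and Lemmas 4.5 and 4.6, all visits, moves, checks and polls take $O(m\log K)$ time. The graph searches in (C1) take time proportional to the number of purchases. The work on pieces takes $O(m)$ time, by Theorem 2.2 and Lemma 4.2. The tests are covered by Lemma 4.3.

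The forest $F$ is the minimum spanning forest of the bought edges when each is weighted by its position in the order of purchase. We compute it at the end, in $O(m)$ time, by Theorem 2.1.

The total time is $O(m\log K+K\log n)$. Since $K\le32n$ and $x/\log x$ is increasing for $x\ge3$, we have $K\log n=O(n\log K)$. As $G$ is connected, the total is $O(m\log K)$. ∎

## References

[AGH+25] A. Ahmadi, I. Gholami, M. Hajiaghayi, P. Jabbarzade and M. Mahdavi. Breaking a long-standing barrier: $2-\varepsilon$ approximation for Steiner forest. FOCS 2025.

[AKR95] A. Agrawal, P. Klein and R. Ravi. When trees collide: An approximation algorithm for the generalized Steiner problem on networks. *SIAM J. Comput.* 24(3), 1995.

[CHLP01] R. Cole, R. Hariharan, M. Lewenstein and E. Porat. A faster implementation of the Goemans–Williamson clustering algorithm. SODA 2001.

[CML24] C. Coupette, A. Montaseri and C. Lenzen. Model-agnostic approximation of constrained forest problems. arXiv:2407.14536, 2024.

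[CMY11] G. Cormode, S. Muthukrishnan and K. Yi. Algorithms for distributed functional monitoring. *ACM Trans. Algorithms* 7(2), 2011.

[DP14] R. Duan and S. Pettie. Linear-time approximation for maximum weight matching. *J. ACM* 61(1), 2014.

[EKM12] D. Eisenstat, P. Klein and C. Mathieu. An efficient polynomial-time approximation scheme for Steiner forest in planar graphs. SODA 2012.

[FS89] M. L. Fredman and M. E. Saks. The cell probe complexity of dynamic data structures. STOC 1989.

[FW94] M. L. Fredman and D. E. Willard. Trans-dichotomous algorithms for minimum spanning trees and shortest paths. *J. Comput. Syst. Sci.* 48(3), 1994.

[GGW98] H. N. Gabow, M. X. Goemans and D. P. Williamson. An efficient approximation algorithm for the survivable network design problem. *Math. Programming* 82, 1998.

[GP02] H. N. Gabow and S. Pettie. The dynamic vertex minimum problem and its application to clustering-type approximation algorithms. SWAT 2002; extended version, University of Colorado report CU-CS-928-02.

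[GT85] H. N. Gabow and R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. Syst. Sci.* 30(2), 1985.

[GTr25] A. Gupta and V. Traub. Steiner forest: A simplified better-than-2 approximation. arXiv:2511.18460, 2025.

[GW95] M. X. Goemans and D. P. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.* 24(2), 1995.

[HIS14] C. Hegde, P. Indyk and L. Schmidt. A fast, adaptive variant of the Goemans–Williamson scheme for the prize-collecting Steiner tree problem. 11th DIMACS Implementation Challenge, 2014.

[JMP00] D. S. Johnson, M. Minkoff and S. Phillips. The prize collecting Steiner tree problem: Theory and practice. SODA 2000.

[Kle94] P. N. Klein. A data structure for bicategories, with application to speeding up an approximation algorithm. *Inf. Process. Lett.* 52(6), 1994.

[LP14] C. Lenzen and B. Patt-Shamir. Improved distributed Steiner forest construction. PODC 2014.

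[LS22] H. Le and S. Solomon. Near-optimal spanners for general graphs in (nearly) linear time. SODA 2022; arXiv:2108.00102.

[Meh88] K. Mehlhorn. A faster approximation algorithm for the Steiner problem in graphs. *Inf. Process. Lett.* 27(3), 1988.

[Tho99] M. Thorup. Undirected single-source shortest paths with positive integer weights in linear time. *J. ACM* 46(3), 1999.

[VL87] G. Varghese and A. Lauck. Hashed and hierarchical timing wheels: Data structures for the efficient implementation of a timer facility. SOSP 1987.
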